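\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd,mathrsfs}

\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\codim}{codim}
\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathscr G}
\newcommand{\cN}{\mathscr N}
\newcommand{\cO}{\mathscr O}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\hor}{\mathrm{hor}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}

\begin{document}
\title{On equal plurigenera in maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

When the Albanese image of a smooth projective variety $Y$ has dimension $\dim(Y)$, one says that $Y$ is of {\em maximal Albanese dimension}. A single plurigenus $P_m(Y)=h^0(Y,mK_Y)$ then says a great deal about the generically finite covers $f:X\to Y$. Hacon and Pardini showed (\cite{HP}, Theorem 3.2) that one equality $P_m(X)=P_m(Y)$ with $m\geq2$ forces the map $I(f):I(X)\dashrightarrow I(Y)$ between Iitaka models to have connected fibers. Jiang strengthened this as follows (\cite{J2}, Theorem 1).

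\medskip
\noindent{\bf Theorem 1} {\em Let $X$ and $Y$ be smooth projective varieties of equal dimension, with $Y$ of maximal Albanese dimension, and let $f:X\to Y$ be a surjective morphism. Suppose that $P_m(X)=P_m(Y)$ for one integer $m\geq2$. Then $I(f)$ is birational and, up to birational equivalence, $f$ is the quotient by a finite abelian group.}
\medskip

Our aim is to give a simpler proof. The problem is to show that a general fiber $X_w$ of $X\dashrightarrow I(Y)$ is birational to an abelian variety. Jiang does this by proving $P_m(X_w)=1$ and applying the theorem of Chen and Hacon \cite{CH}. He must therefore extend pluricanonical forms from $X_w$ to $X$, and this is the main work in \cite{J2}. It uses asymptotic multiplier ideals and their behavior under $f$, Kawamata's structure theorem for covers of abelian varieties, and positivity results for relative pluricanonical bundles from \cite{J1}. The later theory of direct images of pluricanonical bundles (\cite{PS}, \cite{LPS}) can replace this step, but only because it contains the extension statement.

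We extend no pluricanonical forms. Instead, we multiply two twisted {\em canonical} forms on $X$ and observe that the product must come from $Y$. One such product shows that $X_w$ is connected, and a second one bounds the part of the cohomological support locus of $\omega_{X_w}$ which is stable under $P\mapsto P^{-1}$. None of the tools listed above is needed, and we assume neither the theorem of Hacon and Pardini nor that of Chen and Hacon. The group is then read off from the fundamental groups of the fibers (Theorem \ref{structure}).

Our contribution is this reduction. The two lemmas that it uses rest on known arguments, which we give in full. Lemma \ref{constant} is due to Chen--Hacon and Hacon--Pardini (\cite{CH}, Lemma 2.1; \cite{HP}, \S2). Lemma \ref{symmetric} is a relative form of Pareschi's proof of the Chen--Hacon theorem (\cite{P}, \S4), which builds on \cite{EL}. Multiplying sections of $K_X+P$ and $K_X-P$ is also an old device (\cite{EL}, \cite{CH}, \cite{P}). Chen and Jiang \cite{CJ} combine it with their decomposition theorem, which we do not use, to study bicanonical maps.

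The paper \cite{J2} has a second, independent result: in maximal Albanese dimension, $|5K_X|$ defines the Iitaka fibration. The same two lemmas give a short proof of it, in the sharper form obtained by Jiang, Lahoz and Tirabassi \cite{JLT}.

\medskip
\noindent{\bf Theorem 2} {\em On a smooth projective variety $X$ of maximal Albanese dimension, $|mK_X|$ defines the Iitaka fibration for every $m\geq4$.}
\medskip

The two assertions of Theorem 1 are proved in \S\ref{one} and \S\ref{two}. Theorem 2 is proved in \S\ref{three}, which is not needed for Theorem 1.

All varieties are complex. For an abelian variety $A$, we write $\wh A=\Pic^0(A)$ additively and omit pull-backs of its elements from the notation. A {\em torsion coset} is a translate of an abelian subvariety by a torsion point.

\section{The map between the Iitaka models}\label{one}

For a coherent sheaf $\cF$ on an abelian variety $C$, set
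$$V^i(\cF)=\{Q\in\wh C\mid H^i(C,\cF\otimes Q)\neq0\}.$$
We use the following standard results, in which $Z$ is a smooth projective variety, $g:Z\to C$ is a morphism, and $P\in\Pic^0(Z)$ is torsion.

\begin{itemize}
\item[(a)] (Koll\'ar \cite{K1}; \cite{K2}, Corollary 10.15.) The sheaves $R^kg_*(\omega_Z\otimes P)$ are torsion-free on $g(Z)$, and
$$Rg_*(\omega_Z\otimes P)\simeq\bigoplus_kR^kg_*(\omega_Z\otimes P)[-k].$$
Let $L\equiv g^*H+\Delta$ be a line bundle, where $H$ is an ample $\Q$-divisor and $\Delta$ has simple normal crossing support and coefficients in $[0,1)$. Then $H^i(C,g_*(\omega_Z\otimes L))=0$ for $i>0$.
\item[(b)] (Generic vanishing: \cite{H}, \S\S3--4; \cite{PP1}, Proposition 3.15.) Let $\cF$ be a nonzero direct summand of $R^kg_*(\omega_Z\otimes P)$. Then $\codim V^i(\cF)\geq i$ and $V^i(\cF)\subset V^0(\cF)\neq\emptyset$. Each component of $V^0(\cF)$ of codimension $j$ is a component of $V^j(\cF)$.
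\item[(c)] (Green--Lazarsfeld \cite{GL}, Simpson \cite{S}.) The set
$$V^i(Z):=\{Q\in\wh C\mid H^i(Z,\omega_Z\otimes Q)\neq0\}$$
is a finite union of torsion cosets.
\item[(d)] (Mukai \cite{M}.) The Fourier--Mukai transform $D^b(C)\to D^b(\wh C)$ is an equivalence. In particular, a nonzero object of $D^b(C)$ has nonzero hypercohomology after twisting by some $Q\in\wh C$.
\end{itemize}

If $g$ is generically finite onto its image, then $V^i(Z)=V^i(g_*\omega_Z)$ by (a). Moreover $0\in V^0(Z)$, because some wedge product of $1$-forms from $C$ is a nonzero canonical form on $Z$.

\begin{lemm}\label{constant}
Let $b:X\to B$ be a morphism from a smooth projective variety to an abelian variety. Assume $K_X\sim_\Q b^*H+E$, with $H$ an ample and $E$ an effective $\Q$-divisor. If $m\geq2$ and $P_m(X)>0$, then $h^0(X,mK_X+Q)$ is independent of $Q\in\wh B$.

More precisely, after blowing up $X$, there is an effective divisor $F$ such that $\cG=b_*\cO_X(mK_X-F)$ satisfies, for all $Q\in\wh B$ and $i>0$,
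$$H^0(B,\cG\otimes Q)=H^0(X,mK_X+Q),\qquad H^i(B,\cG\otimes Q)=0.$$
\end{lemm}

\begin{proof}
Choose $Q_0\in\wh B$ with $h^0(mK_X+Q_0)$ maximal. Blowing up $X$, we may write $|mK_X+Q_0|=|M|+D$, where $M$ is a general member of a free system and $M+D+E$ has simple normal crossing support. For a small rational $\varepsilon>0$, put $c=(m-1-\varepsilon)/m\in(0,1)$ and $F=\lfloor cD+\varepsilon E\rfloor$. Then $0\leq F\leq D$ and
$$(m-1)K_X-F\equiv\varepsilon b^*H+cM+\{cD+\varepsilon E\}.$$
By (a), $\cG\otimes Q$ has no higher cohomology, so $h^0(\cG\otimes Q)=\chi(\cG)$ for all $Q$. Hence
$$h^0(mK_X+Q)\geq h^0(\cG\otimes Q)=h^0(\cG\otimes Q_0)=h^0(mK_X+Q_0),$$
and equality holds by the choice of $Q_0$.
\end{proof}

Now let $f:X\to Y$ be as in Theorem 1. After birational modifications, the Iitaka fibration of $Y$ is a morphism $h:Y\to W$ with $W$ smooth. Let $Y_w$ and $X_w$ be the fibers of $h$ and $h\circ f$ over a general $w\in W$. Since $\kappa(Y_w)=0$, Ueno's theorem (\cite{U}, \S10) shows that the image of $Y_w$ in $A=\Alb(Y)$ is a translate of an abelian subvariety $K$, which is independent of $w$. We get the usual diagram (see \cite{HP}, Proposition 2.1)
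\begin{equation}\label{diagram}
\begin{CD}
X@>f>>Y@>{a_Y}>>A\\
@.@VhVV@VVV\\
@.W@>{a_W}>>B=A/K
\end{CD}
\end{equation}
in which $a_Y$ and $a_W$ are generically finite onto their images. Put $b=a_W\circ h$.

Since $b$ factors through the Iitaka fibration, it satisfies the hypothesis of Lemma \ref{constant}. So does $b\circ f$, because $K_{X/Y}$ is effective. The equality $P_m(X)=P_m(Y)$ therefore implies that the injective map
\begin{equation}\label{descent}
f^*:H^0(Y,mK_Y+Q)\longrightarrow H^0(X,mK_X+Q)
\end{equation}
{\em is bijective for all $Q\in\wh B$.} Fix a nonzero form $\sigma\in H^0(Y,K_Y)$.

\medskip
\noindent{\bf Claim 1:} $X_w$ is connected.
\smallskip

Write $f_*\omega_X=\omega_Y\oplus\cN$, where $\cN$ is the kernel of the trace. The rank of $h_*\cN$ is $h^0(K_{X_w})-1$, and every component of $X_w$ carries a nonzero canonical form. So if $X_w$ is disconnected, then $b_*\cN\neq0$. By (b), there are $Q\in\wh B$ and a nonzero $s\in H^0(X,K_X+Q)$ with trace zero. By (\ref{descent}), we have $s\cdot(f^*\sigma)^{m-1}=f^*t$ for some $t\neq0$. Thus $s=f^*(t/\sigma^{m-1})$ has trace $\deg(f)\cdot t/\sigma^{m-1}\neq0$, a contradiction.

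\medskip
Let $\Sigma$ be the image of $V^0(X)\subset\wh A$ in $\wh K=\wh A/\wh B$.

\medskip
\noindent{\bf Claim 2:} $\Sigma\cap(-\Sigma)$ is finite.
\smallskip

For a divisor $D$ on $X$, let $D^{\hor}$ be the part whose components dominate $W$. Let $D_0$ be the divisor of the canonical form $f^*\sigma$. For $Q\in\wh B$, every section of $mK_Y+Q$ restricts on $Y_w$ to a multiple of $\sigma^m$, because $P_m(Y_w)=1$. By (\ref{descent}), every member of $|mK_X+Q|$ therefore has horizontal part $mD_0^{\hor}$.

Given $\xi\in\Sigma\cap(-\Sigma)$, lift $\xi$ and $-\xi$ to $P,P'\in V^0(X)$, and choose $D\in|K_X+P|$ and $D'\in|K_X+P'|$. Since $P+P'\in\wh B$, the preceding observation applies to $D+D'+(m-2)D_0$ and gives
$$0\leq D^{\hor}\leq 2D_0^{\hor}.$$
This leaves finitely many possibilities for $D^{\hor}$. If $\xi_1$ and $\xi_2$ yield the same one, then $\xi_1-\xi_2$ becomes trivial on a general $X_w$. Pushing forward divisors, we see that it is killed by the degree of $X_w$ over its image, a translate of $K$. Only finitely many points of $\wh K$ have this property, and the claim follows.

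\medskip
We say that a morphism to an abelian variety is {\em birationally an isogeny} if, up to translation, it is a birational morphism onto an abelian variety followed by an isogeny.

\begin{lemm}\label{symmetric}
Let $X\to A$ be a morphism from a smooth projective variety to an abelian variety, generically finite onto its image. Let $K\subset A$ be an abelian subvariety and let $\Sigma$ be the image of $V^0(X)$ in $\wh K$. Let $Z$ be a connected component of a general nonempty fiber of $X\to A/K$, and let $z:Z\to K$ be the map induced after a translation. If $\Sigma\cap(-\Sigma)$ is finite, then $z$ is birationally an isogeny.
\end{lemm}

Granting this for a moment, we obtain the first assertion of Theorem 1. By Claims 1 and 2 and the lemma,
\begin{equation}\label{fiber}
\text{\em $X_w$ is connected and $X_w\to K$ is birationally an isogeny.}
\end{equation}
In particular $\kappa(X_w)=0$, so every pluricanonical map of $X$ factors through $h\circ f$. For $N$ large and divisible, the subsystem $f^*|NK_Y|+NK_{X/Y}$ of $|NK_X|$ already defines $h\circ f$. Hence $h\circ f$ is the Iitaka fibration of $X$, that is, $I(f)$ is birational.

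\begin{proof}[Proof of Lemma \ref{symmetric}]
The map $z$ is generically finite onto its image. Denote by $\beta$ the map $X\to A/K$. If $P\in\wh A$ and $H^0(Z,\omega_Z\otimes P)\neq0$, then $R\beta_*(\omega_X\otimes P)\neq0$ by base change over the open subset of $\beta(X)$ above which $\beta$ is smooth. By (d) and (b), we have $P+Q\in V^i(X)\subset V^0(X)$ for some $i$ and some $Q\in\Pic^0(A/K)$. Thus $V^0(Z)\subset\Sigma$, and $V^0(Z)\cap(-V^0(Z))$ is finite.

This finite set contains the kernel of $z^*:\wh K\to\Pic^0(Z)$. The map $z$ lifts to the isogenous cover of $K$ dual to $\wh K/\Ker(z^*)$, so we may assume that $z^*$ is injective. We will prove that $z$ is then birational. Put $d=\dim(K)$. By Serre duality, $V^d(Z)=\{0\}$ if $\dim(Z)=d$, and $V^d(Z)$ is empty otherwise.

\smallskip
{\em We first show that $V^0(Z)$ is finite.} If it is not, then by (b) there is $k<d$ such that $V^k(Z)$ has a component $T$ of codimension $k$. Take the largest such $k<d$. By (c), $T=P+\wh C$, where $P$ is torsion and $C$ is the quotient of $K$ by an abelian subvariety of dimension $k$. Let $g:Z\to C$ be the induced map, and set
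$$\cF_\pm=R^kg_*(\omega_Z\otimes P^{\pm1}).$$
For general $Q\in\wh C$, the Leray spectral sequence and (b) give
$$H^0(C,\cF_+\otimes Q)=H^k(Z,\omega_Z\otimes P\otimes Q)\neq0.$$
As $\cF_+$ is torsion-free on $g(Z)$, we get $H^k(Z_c,\omega_{Z_c}\otimes P)\neq0$ for general $c\in g(Z)$. But $\dim(Z_c)\leq k$. So $\dim(Z_c)=k$ and, by Serre duality, $P$ is trivial on a component of $Z_c$. Then so is $P^{-1}$, whence $\cF_-\neq0$.

By (b), for some $j\geq0$ the locus $V^j(\cF_-)$ has a component of codimension $j$ in $\wh C$. Its translate by $-P$ is a subvariety $T'\subset-T$ of codimension $k+j$ in $\wh K$. By the splitting in (a), $T'$ lies in $V^{k+j}(Z)$, and by (b) it is a component of this locus. The choice of $k$ leaves two cases. If $j=0$, then $-T=T'\subset V^k(Z)$. If $k+j=d$, then $T'=\{0\}$, so $T$ is a subgroup and $-T=T$. In both cases the infinite set $T$ lies in $V^0(Z)\cap(-V^0(Z))$, a contradiction.

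\smallskip
Since $V^0(Z)$ is finite and nonempty, (b) gives $V^d(Z)\neq\emptyset$, so $\dim(Z)=d$. The trace then gives a splitting $z_*\omega_Z=\cO_K\oplus\cN$. For every $P\in\wh K$, we have $h^d(Z,\omega_Z\otimes P)=h^d(K,P)$, hence $V^d(\cN)=\emptyset$. As $V^0(\cN)$ is finite, (b) forces $\cN=0$. Thus $z$ has degree $1$.
\end{proof}

\section{The structure of $f$}\label{two}

We now prove the second assertion of Theorem 1, in the precise form of \cite{J2}, Theorem 2.1.

\begin{theo}\label{structure}
Under the hypotheses of Theorem 1, there are
\begin{itemize}
\item an abelian variety $A_X$,
\item a normal projective variety $V_X$, possibly disconnected, whose components are of general type,
\item a finite abelian group $G$, acting faithfully on $V_X$ and faithfully by translations on $A_X$, and a subgroup $G_2\subset G$,
\end{itemize}
such that $f$ is birationally equivalent to the natural map
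$$(A_X\times V_X)/G\longrightarrow(A_Y\times V_Y)/G_1.$$
Here $A_Y=A_X/G_2$, $V_Y=V_X/G_2$, $G_1=G/G_2$, and both actions are diagonal. This map is the quotient by $G_2$, acting on the factor $A_X$.
\end{theo}

\begin{proof}
We keep the notation of (\ref{diagram}). By Poincar\'e reducibility, there is a quotient $A\to A_0$ which restricts to an isogeny $K\to A_0$. By (\ref{fiber}), applied to $f$ and to the identity of $Y$, the maps $X_w\to A_0$ and $Y_w\to A_0$ are birationally isogenies. These isogenies correspond to the images
$$\Lambda_X\subset\Lambda_Y\subset\pi_1(A_0)$$
of $\pi_1(X_w)$ and $\pi_1(Y_w)$. The images do not depend on the general point $w$, because both families are topologically locally trivial over a dense open subset of $W$. We thus obtain fixed isogenies $A_X\to A_Y\to A_0$. Set $G=\Ker(A_X\to A_0)$ and $G_2=\Ker(A_X\to A_Y)$.

Consider the \'etale $G$-cover $\wt X=X\times_{A_0}A_X$ of $X$, and the Stein factorization $\wt X\to V_X\to W$. The fiber $\wt X_w$ is a disjoint union of copies of $X_w$. They are permuted simply transitively by $G$, and each maps birationally onto $A_X$. Hence $V_X\to W$ is generically a $G$-torsor, and the $G$-equivariant map
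$$\wt X\longrightarrow A_X\times V_X$$
is birational. So $X$ is birational to $(A_X\times V_X)/G$. Each component of $\wt X$ has Kodaira dimension $\kappa(X)=\dim(W)$, so each component of $V_X$ is of general type.

In the same way, $\wt Y=Y\times_{A_0}A_Y$ is $G_1$-equivariantly birational to $A_Y\times V_Y$, where $V_Y\to W$ is the finite part of the Stein factorization of $\wt Y\to W$ and is generically a $G_1$-torsor. The map $\wt X\to\wt Y$ induced by $f$ is equivariant for $G\to G_1$. It induces an equivariant map $V_X\to V_Y$ over $W$, which therefore identifies $V_Y$ with $V_X/G_2$. This gives the stated model of $f$.

Finally, let $G\times G$ act on $A_X\times V_X$ factor by factor. The subgroup generated by the diagonal and $G_2\times\{0\}$ is the inverse image of the diagonal of $G_1\times G_1$. This proves the last assertion.
\end{proof}

\begin{rema}\upshape
One must allow $V_X$ to be disconnected, both here and when reading \cite{J2}, Theorem 2.1. If $f$ is a nontrivial isogeny of abelian varieties, then $V_X$ has dimension $0$ and carries a faithful action of a nontrivial group.
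\end{rema}

\section{The tetracanonical map}\label{three}

Since $|K_X|\neq\emptyset$, Theorem 2 reduces to the case $m=4$. As in \cite{PP2}, \cite{J2} and \cite{T}, the point is to show that the twists for which a general point is a base point form a set of codimension at least $2$. Lemma \ref{symmetric} gives this already for $2K_X$, so the induction on the dimension and the extension from fibers used in \cite{JLT} are not needed.

\begin{theo}\label{four}
Let $X$ be a smooth projective variety of maximal Albanese dimension. Then $\phi_{4K_X}$ is birationally equivalent to the Iitaka fibration of $X$.
\end{theo}

\begin{proof}
We use the diagram (\ref{diagram}) with $Y=X$, and the sheaf $\cG$ given by Lemma \ref{constant} for $m=2$. By (\ref{fiber}), every $P\in V^0(X)$ is trivial on a general $X_w$. So, as in Claim 2, $V^0(X)$ has finite image in $\wh K=\wh A/\wh B$.

For each of the countably many torsion cosets $T\subset V^0(X)$, choose $P_T\in T$ minimizing $h^0(K_X+P_T)$ and a divisor $D_T\in|K_X+P_T|$. For $T=\{0\}$, take the divisor of $\sigma$. Call $x\in X$ {\em good} if it lies on no $D_T$ and $a_W$ is finite over a neighborhood of $b(x)$. A very general point is good. By base change, a good point lies outside $\Bs|K_X+P|$ for all $P$ in some dense open subset of each $T$.

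\medskip
\noindent{\bf Claim:} if $x$ is good, the closed set $\{Q\in\wh B\mid x\in\Bs|2K_X+Q|\}$ contains no divisor of $\wh B$.
\smallskip

Suppose that it contains a prime divisor $\Theta$. Let $S\subsetneq\wh B$ be the identity component of the stabilizer of $\Theta$, so that $\Theta$ is the inverse image of an ample divisor on $\wh B/S$. Write $S=\Pic^0(A/K')$ with $K'\supsetneq K$ an abelian subvariety. Let $\rho:\wh A\to\wh A/S$ be the projection and put $\Sigma'=\rho(V^0(X))$. If $\Sigma'\cap(-\Sigma')$ were finite, Lemma \ref{symmetric} and easy addition would give
$$\kappa(X)\leq\dim(X)-\dim(K')<\dim(X)-\dim(K)=\kappa(X).$$
So it is infinite. By (c), there are a torsion coset $T$ of positive dimension and torsion cosets $T_\pm\subset V^0(X)$ with $\rho(T_\pm)=\pm T$. The sum $T_++T_-$ is irreducible, meets $S$, and has finite image in $\wh A/\wh B$. Hence it lies in $\wh B$.

Choose dense open subsets $U_\pm\subset T_\pm$ such that $x\notin\Bs|K_X+P|$ for $P\in U_\pm$. Their images contain dense open subsets of $\pm T$, so $\rho(U_+)+\rho(U_-)$ is the whole abelian subvariety $T-T$ of $\wh B/S$. This subvariety has positive dimension, so it meets the ample divisor $\rho(\Theta)$. Hence $P_++P_-\in\Theta$ for some $P_\pm\in U_\pm$. A product of sections of $K_X+P_+$ and $K_X+P_-$ which do not vanish at $x$ now contradicts the choice of $\Theta$. The claim is proved.

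\medskip
The map $\phi_{4K_X}$ factors through $h$. It is therefore enough to prove $h(x)=h(y)$ for any two good points with $\phi_{4K_X}(x)=\phi_{4K_X}(y)$.

Let $e_x:\cG\to\C_{b(x)}$ and $e_y:\cG\to\C_{b(y)}$ be the evaluation maps at $x$ and $y$. By Lemma \ref{constant}, the Fourier--Mukai transform $\wh\cG$ is a vector bundle on $\wh B$ with fibers $H^0(X,2K_X+Q)$. The transforms
$$\wh e_x:\wh\cG\to L_x,\qquad\wh e_y:\wh\cG\to L_y$$
take values in line bundles and are given on fibers by evaluation at $x$ and $y$. By the claim, for $Q$ outside a closed set of codimension at least $2$, both maps are surjective at $Q$ and at $-Q$. For such a $Q$, choose $t\in H^0(2K_X-Q)$ vanishing at neither point. For any $s\in H^0(2K_X+Q)$, the section $st$ of $4K_X$ vanishes at $x$ if and only if it vanishes at $y$, so the same holds for $s$.

Thus $\wh e_x$ and $\wh e_y$ are surjections with the same kernel outside codimension $2$. The resulting isomorphism $L_x\simeq L_y$ extends to $\wh B$ and carries $\wh e_x$ to $\wh e_y$. By (d), it comes from an isomorphism $\C_{b(x)}\simeq\C_{b(y)}$ which carries $e_x$ to $e_y$. So $b(x)=b(y)$ and $\Ker(e_x)=\Ker(e_y)$.

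Let $U$ be an affine neighborhood of $b(x)$ over which $a_W$ is finite. If $h(x)\neq h(y)$, some regular function $u$ on the affine variety $a_W^{-1}(U)$ vanishes at $h(x)$ but not at $h(y)$. Then $(h^*u)\,\sigma^2\in\cG(U)$ lies in $\Ker(e_x)$ but not in $\Ker(e_y)$, a contradiction.
\end{proof}

\begin{thebibliography}{LPS}

\bibitem[CH]{CH} J. A. Chen and C. D. Hacon, Characterization of abelian varieties, {\em Invent. Math.} {\bf 143} (2001), 435--447.

\bibitem[CJ]{CJ} J. A. Chen and Z. Jiang, Positivity in varieties of maximal Albanese dimension, {\em J. reine angew. Math.} {\bf 736} (2018), 225--253.

\bibitem[EL]{EL} L. Ein and R. Lazarsfeld, Singularities of theta divisors and the birational geometry of irregular varieties, {\em J. Amer. Math. Soc.} {\bf 10} (1997), 243--258.

\bibitem[GL]{GL} M. Green and R. Lazarsfeld, Higher obstructions to deforming cohomology groups of line bundles, {\em J. Amer. Math. Soc.} {\bf 4} (1991), 87--103.

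\bibitem[H]{H} C. D. Hacon, A derived category approach to generic vanishing, {\em J. reine angew. Math.} {\bf 575} (2004), 173--187.

\bibitem[HP]{HP} C. D. Hacon and R. Pardini, On the birational geometry of varieties of maximal Albanese dimension, {\em J. reine angew. Math.} {\bf 546} (2002), 177--199.

\bibitem[J1]{J1} Z. Jiang, An effective version of a theorem of Kawamata on the Albanese map, {\em Commun. Contemp. Math.} {\bf 13} (2011), 509--532.

\bibitem[J2]{J2} Z. Jiang, On varieties of maximal Albanese dimension, arXiv:0909.4817.

\bibitem[JLT]{JLT} Z. Jiang, M. Lahoz and S. Tirabassi, On the Iitaka fibration of varieties of maximal Albanese dimension, {\em Int. Math. Res. Not.} (2013), 2984--3005.

\bibitem[K1]{K1} J. Koll\'ar, Higher direct images of dualizing sheaves I, II, {\em Ann. of Math.} {\bf 123} (1986), 11--42, and {\bf 124} (1986), 171--202.

\bibitem[K2]{K2} J. Koll\'ar, {\em Shafarevich maps and automorphic forms}, Princeton University Press, 1995.

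\bibitem[LPS]{LPS} L. Lombardi, M. Popa and C. Schnell, Pushforwards of pluricanonical bundles under morphisms to abelian varieties, {\em J. Eur. Math. Soc.} {\bf 22} (2020), 2511--2536.

\bibitem[M]{M} S. Mukai, Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves, {\em Nagoya Math. J.} {\bf 81} (1981), 153--175.

\bibitem[P]{P} G. Pareschi, Basic results on irregular varieties via Fourier--Mukai methods, in {\em Current developments in algebraic geometry}, MSRI Publications {\bf 59}, Cambridge University Press, 2012.

\bibitem[PP1]{PP1} G. Pareschi and M. Popa, GV-sheaves, Fourier--Mukai transform, and generic vanishing, {\em Amer. J. Math.} {\bf 133} (2011), 235--271.

\bibitem[PP2]{PP2} G. Pareschi and M. Popa, Regularity on abelian varieties III: relationship with generic vanishing and applications, in {\em Grassmannians, moduli spaces and vector bundles}, Clay Math. Proc. {\bf 14}, 2011.

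\bibitem[PS]{PS} M. Popa and C. Schnell, On direct images of pluricanonical bundles, {\em Algebra Number Theory} {\bf 8} (2014), 2273--2295.

\bibitem[S]{S} C. Simpson, Subspaces of moduli spaces of rank one local systems, {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 26} (1993), 361--401.

\bibitem[T]{T} S. Tirabassi, On the tetracanonical map of varieties of general type and maximal Albanese dimension, arXiv:1103.5236.

\bibitem[U]{U} K. Ueno, {\em Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Mathematics {\bf 439}, Springer, 1975.

\end{thebibliography}
\end{document}
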